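# Quasi-coherence and synthetic domain theory: a converse, a realizability model, and the initial lift algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sterling and Ye derive the axioms of synthetic domain theory from the axiom SQCC, which says that every countably presented algebra over a σ-frame $\mathbb I$ is spatial. We replace this implication by an equivalence with a strictly weaker hypothesis: the axioms hold exactly when one algebra is stably spatial. For the Rosolini dominance, under countable choice, we show that SQCC is equivalent to the conjunction of Markov's principle, bar induction and a continuity principle. Hence SQCC holds in function realizability and in light condensed sets. We also show that the claimed inductivity of the initial lift algebra does not follow from SQCC, and we prove what holds in its place.

## 1. Introduction

### Setting

We argue in the internal logic of a topos with natural numbers, and use no choice unless stated. Statements about particular models are proved in classical mathematics. Throughout, $\mathbb I$ is a bounded distributive lattice with $0\ne1$, and $t(i)$ is the proposition $i=1$.

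The lattice $\mathbb I$ is a *dominance* if:

- **(D1)** $t(i)\to t(j)$ implies $i\le j$;
- **(D2)** for every partial element $j\colon t(i)\to\mathbb I$ there is $k\le i$ with $t(i)\to k=j$.

*Phoa's principle* says that $f(j)=f(0)\vee(j\wedge f(1))$ for all $f\colon\mathbb I\to\mathbb I$. In particular $f(0)\le f(1)$.

The lift functor $LX=\sum_{i:\mathbb I}X^{t(i)}$ has an initial algebra $\omega$, contained in its final coalgebra $\bar\omega$. A set $X$ is *chain complete* if $X^{\bar\omega}\to X^\omega$ is bijective, and *well-complete* if $LX$ is chain complete. The algebra $\omega$ is *inductive* if it is the colimit of the $L^n\emptyset$.

A *σ-frame* is a bounded distributive lattice with $\mathbb N$-indexed joins over which binary meets distribute. If $\mathbb I$ is a σ-frame, an *$\mathbb I$-algebra* is a σ-frame $A$ with a homomorphism $\mathbb I\to A$, and $\operatorname{Spec}A$ is the set of algebra maps $A\to\mathbb I$. The algebra $A$ is *spatial* if the evaluation map
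$$\iota_A\colon A\to\mathbb I^{\operatorname{Spec}A}$$
is bijective. It is *stably spatial* if $A/(i=1)$ is spatial for every $i\in\mathbb I$. The axiom **SQCC** says that every countable presentation presents a spatial algebra.

We call $\mathbb I$ *local* if $t(i\vee j)\to t(i)\vee t(j)$, and *σ-local* if $t(\bigvee_n i_n)\to\exists n\,t(i_n)$.

### Previous results

Sterling and Ye [SY] show that $\mathbb I$ is a dominance iff it is stably spatial, and that Phoa's principle holds iff the free algebra on one generator is spatial. Their main theorem is that SQCC implies chain completeness of $\mathbb I$ [SY, Theorem 8.9]. They deduce it from the assertion that SQCC makes $\omega$ inductive [SY, Proposition 8.7]. Following Blechschmidt [Bl], they obtain sheaf models of SQCC, and they note that it cannot hold in the effective topos.

Pugh and Sterling [PS] extend Phoa's principle to finite chains. Xue [Xu] gives a transfinite version for a local interval. The link between completeness and Scott-type continuity principles is older; see [Hy, RS, vOS, Ta].

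Classically, countably presented frames are spatial [FG, He, dB2]. Constructively, spatiality of formal Baire space is a form of bar induction [FG, KS]. Van Oosten and Simpson [vOS] showed that $\omega$ is not inductive in the effective topos.

### New results

Let $\mathbb I[\mathbb N]$ be the free algebra on $g_0,g_1,\dots$, and let $C=\mathbb I[\mathbb N]/(g_{n+1}\le g_n)_n$.

**Theorem A.** For a bounded distributive lattice $\mathbb I$ with $0\neq 1$, the following are equivalent.

- (a) $\mathbb I$ is a dominance, satisfies Phoa's principle, and is chain complete.
- (b) $\mathbb I$ is a σ-frame and $\mathbb I[\mathbb N]$ is stably spatial.
- (c) $\mathbb I$ is a σ-frame and $C$ is stably spatial.

This weakens the hypothesis of [SY, Theorem 8.9] to a necessary and sufficient one. It assumes no inductivity, locality, Markov principle or choice.

The next theorem determines the strength of full SQCC for the Rosolini dominance
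$$\Sigma=\{p\in\Omega\mid \exists\alpha\in2^{\mathbb N}\,(p\leftrightarrow\exists n\,\alpha_n=1)\}.$$
Under countable choice, $\Sigma$ is a sub-σ-frame of $\Omega$.

A *tree* is a decidable, prefix-closed set $T\subseteq\mathbb N^*$, and $[T]$ is its set of infinite paths. A set $Q\subseteq\mathbb N^*$ is *progressive* if $(\forall k\; uk\in Q)\to u\in Q$. Consider three principles.

- **(MP)** $\neg\neg p\to p$ for all $p\in\Sigma$.
- **(BI)** If $T$ is a tree and $\forall\alpha\,\exists n\;\alpha|n\notin T$, then every progressive set containing $\mathbb N^*\setminus T$ contains the empty sequence $\langle\rangle$.
- **(Cont)** For every tree $T$ and every $U\colon[T]\to\Sigma$ there is $c\colon\mathbb N^*\to\Sigma$ such that $U(\alpha)\leftrightarrow\exists n\,c(\alpha|n)$ for all $\alpha\in[T]$.

The last is a metrization principle of the kind studied in [BL].

**Theorem B.** Assume countable choice. Then $\Sigma$ satisfies SQCC if and only if (MP), (BI) and (Cont) hold. In particular, $\Sigma$ satisfies SQCC in the function realizability topos $\mathrm{RT}(K_2)$ and in light condensed sets.

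**Theorem C.** Assume SQCC, and let $\infty=(1,1,\dots)\in\bar\omega$.

1. It is false that every $x\in\bar\omega$ with $x\neq\infty$ has a zero coordinate.
2. If $\mathbb I$ is σ-local, then $\omega=\{x\in\bar\omega\mid x\ne\infty\}$, and $\omega$ is not inductive.
3. The following cannot all hold: $\mathbb I$ is local; $\omega$ is inductive; $\mathbb N$ is well-complete.

The set in (2) is the chain object used by Reus and Streicher [RS]. Well-completeness of $\mathbb N$ is the axiom behind Simpson's adequacy theorem [Si].

**Theorem D.** Let $J$ be a subcanonical topology on the category of quasi-Polish spaces in which the empty family covers $\emptyset$. Let $\mathbb I$ be represented by Sierpiński space, so that SQCC holds.

1. If $J$ is generated by finite families, then $\omega$ is inductive.
2. If $J$ contains all open covers, then $\omega$ is not inductive. For the open cover topology, the transfinite chain $L^\alpha\emptyset$ first stabilises at the first uncountable ordinal $\omega_1$.
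3. Any two of the conditions in Theorem C(3) hold together for a suitable $J$.

**A correction to [SY].** Theorem C(1) is the negation of the conclusion of [SY, Lemma 8.6]. Theorems B–D give counterexamples to [SY, Proposition 8.7] for σ-frames.

The proof of that lemma uses the claim that, for decreasing $x$, the algebra $\mathbb I/(x_n=1)_n$ is trivial only if some $x_n=0$. This is true for lattice quotients but false for σ-frame quotients. In $\mathcal P(\mathbb N)$, setting every tail $[n,\infty)$ equal to $1$ kills every singleton, and hence kills their join $1$.

The proof of [SY, Theorem 8.9] therefore has a gap. Its statement is true, by Theorem A.

## 2. Preliminaries

### The initial algebra

Let $\mathbb I$ be a dominance. By (D1), $\neg t(i)$ implies $i=0$. If $\mathbb I$ is also a σ-frame, it follows that
$$t\Big(\bigvee_n i_n\Big)\to\neg\neg\exists n\,t(i_n).\tag{1}$$

We use the standard descriptions of $\bar\omega$ and $\omega$ [Hy, Ji, vOS]. The set $\bar\omega$ consists of the decreasing sequences in $\mathbb I$. Write $(Sx)_n=x_{n+1}$. Under $L\bar\omega\cong\bar\omega$, the lift of $W\subseteq\bar\omega$ is
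$$\Phi(W)=\{x\mid t(x_0)\to Sx\in W\},$$
and $\omega$ is the least fixed point of $\Phi$. So, to prove $P(x)$ for all $x\in\omega$, we may assume $t(x_0)\to P(Sx)$. We call this *$\omega$-induction*.

Since $\Phi^{n+1}(\emptyset)=\{x\mid x_n=0\}$, the algebra $\omega$ is inductive iff it equals
$$\omega_{\rm fin}=\{x\in\bar\omega\mid\exists n\;x_n=0\}.$$
Iterating $\omega=\Phi(\omega)$ gives, for every $n$,
$$x\in\omega\iff\big(t(x_n)\to S^{n+1}x\in\omega\big).\tag{2}$$
Three facts follow directly from (2). Operations on sequences are pointwise.

- $\omega_{\rm fin}\subseteq\omega$. In particular, $\omega$ contains the *numerals* $\underline n=(1^n,0,0,\dots)$.
- Membership of a decreasing sequence in $\omega$ is unaffected by changing finitely many coordinates.
- If $x\in\omega$ and $j\in\mathbb I$, then $j\wedge x\in\omega$.

### Algebras

Now let $\mathbb I$ be any σ-frame. Presented algebras are understood through their universal property. In particular, a presented algebra has no proper subalgebra containing its generators.

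The algebra $\mathbb I/(i=1)$ is ${\downarrow}i$, and its spectrum is $t(i)$. Conditions (D1) and (D2) say respectively that all the maps ${\downarrow}i\to\mathbb I^{t(i)}$ are injective and surjective. So $\mathbb I$ is a dominance iff it is stably spatial.

In that case every spatial $A$ is stably spatial, since
$$A/(i=1)\cong({\downarrow}i)^{\operatorname{Spec}A}\cong\mathbb I^{\operatorname{Spec}A\times t(i)}.$$
These two facts are from [SY, §3]. Also, by naturality of $\iota$, retracts of stably spatial algebras are stably spatial.

For a sequence $a$ and a finite set $F\subseteq\mathbb N$, put $a_F=\bigwedge_{n\in F}a_n$. Let $\Delta$ be the lattice of increasing sequences in $\mathbb I$.

**Lemma 1.** Let $\mathbb I$ be a σ-frame.

1. $\mathbb I[\mathbb N]$ is the algebra of monotone maps $c$ from finite subsets of $\mathbb N$ to $\mathbb I$. Its spectrum is $\mathbb I^{\mathbb N}$, and $\iota(c)(x)=\bigvee_F c(F)\wedge x_F$.
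2. [SY, Lemma 8.8] $C\cong\Delta$. Its spectrum is $\bar\omega$, and $\iota(p)$ is the map
$$e_p(x)=p_0\vee\bigvee_n(p_{n+1}\wedge x_n).$$

*Proof.* For (1), let the generator $g_n$ send $F$ to $1$ if $n\in F$, and to $0$ otherwise. Given a sequence $a$ in an algebra $A$, put $h(c)=\bigvee_Fc(F)\wedge a_F$. This preserves constants and joins, and sends $g_n$ to $a_n$. It preserves binary meets because $a_F\wedge a_G=a_{F\cup G}$ and the coefficients are monotone. It is the only such homomorphism, because $c=\bigvee_F c(F)\wedge g_F$.

For (2), use the same argument with $F$ restricted to initial segments. ∎

## 3. Proof of Theorem A

The following lemma is a transfinite Phoa principle in the spirit of [PS, Xu]. We prove it for the actual initial algebra, without assuming locality or countable joins.

**Lemma 2.** If $\mathbb I$ is a dominance satisfying Phoa's principle, then
$$\rho\colon\mathbb I^\omega\to\Delta,\qquad \rho(f)_n=f(\underline n),$$
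is a lattice isomorphism.

*Proof.* Phoa's principle for $j\mapsto f(1^n,j,0,\dots)$ shows that $\rho(f)$ is increasing. Clearly $\rho$ is a lattice homomorphism.

*Injectivity.* We prove by $\omega$-induction on $x$ that $f(x)=g(x)$ for all $f,g$ with $\rho(f)=\rho(g)$.

Apply Phoa's principle to $j\mapsto f(j\wedge x)$ at $j=x_0$. Since $x_0\wedge x=x$, we get
$$f(x)=f(\underline0)\vee(x_0\wedge f(x)),$$
and likewise for $g$. So it suffices to prove $x_0\wedge f(x)=x_0\wedge g(x)$. By (D1), we may assume $t(x_0)$.

The map $s(y)=(1,y_0,y_1,\dots)$ preserves $\omega$ and sends $\underline n$ to $\underline{n+1}$. Hence $\rho(fs)=\rho(gs)$. Since $x=s(Sx)$, the induction hypothesis gives $f(x)=g(x)$.

*Surjectivity.* We prove by $\omega$-induction on $x$ that the family $(q_n\wedge x_n)_n$ has a supremum for every $q\in\mathbb I^{\mathbb N}$.

Under the assumption $t(x_0)$, the terms with $n\ge1$ have a supremum by the induction hypothesis. So the whole family then has a supremum $j$. By (D2), there is $k\le x_0$ with $t(x_0)\to k=j$. We check, using (D1), that $k$ is the supremum unconditionally.

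- If $t(q_n\wedge x_n)$, then $t(x_0)$ and $k=j=1$. So $k$ is an upper bound.
- If $u$ is an upper bound and $t(k)$, then $t(x_0)$ and $1=k=j\le u$. So $k\le u$.

For $p\in\Delta$, the formula for $e_p$ therefore defines a map $\omega\to\mathbb I$. It satisfies $e_p(\underline n)=p_n$. ∎

**(b) ⇒ (c).** The algebra $C$ is a retract of $\mathbb I[\mathbb N]$, with section $g_n\mapsto g_0\wedge\dots\wedge g_n$.

**(c) ⇒ (a).** The algebra $\mathbb I$ is a retract of $C$, so it is stably spatial and hence a dominance.

Let $f\colon\mathbb I\to\mathbb I$. Since $C$ is spatial, the map $x\mapsto f(x_0)$ on $\bar\omega$ equals some $e_p$. Evaluating at $(j,0,0,\dots)$ gives $f(j)=p_0\vee(j\wedge p_1)$. Taking $j=0,1$ gives $p_0=f(0)$ and $p_1=f(1)$. So Phoa's principle holds.

The composite
$$\Delta\xrightarrow{\ \iota_C\ }\mathbb I^{\bar\omega}\longrightarrow\mathbb I^\omega\xrightarrow{\ \rho\ }\Delta$$
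is the identity. The outer maps are bijective, by hypothesis and by Lemma 2. Hence the middle map is bijective.

**(a) ⇒ (b).** By chain completeness and Lemma 2, restriction to numerals is a lattice isomorphism $\mathbb I^{\bar\omega}\cong\Delta$. Write $p\mapsto\hat p$ for its inverse.

Phoa's principle for $j\mapsto\hat p(\underline n\vee j)$ gives $p_n\le\hat p(\infty)$. If $p_n\le u$ for all $n$, then $\hat p$ is below the constant map $u$, so $\hat p(\infty)\le u$. Thus
$$\hat p(\infty)=\sup_n p_n.\tag{3}$$
Since $\widehat{a\wedge p}=a\wedge\hat p$, meets distribute over these suprema. For an arbitrary sequence, pass to its finite partial joins. So $\mathbb I$ is a σ-frame.

Let $f\colon\mathbb I^{\mathbb N}\to\mathbb I$. It is monotone, by Phoa's principle along $j\mapsto x\vee(j\wedge y)$ for $x\le y$. Put $c(F)=f(\chi_F)$, where $\chi_F$ is the characteristic sequence of $F$. Applying Phoa's principle in each of the first $n$ coordinates gives
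$$f(x\wedge\underline n)=\bigvee_{F\subseteq\{0,\dots,n-1\}}c(F)\wedge x_F.$$
Applying (3) to the map $y\mapsto f(x\wedge y)$ on $\bar\omega$ gives
$$f(x)=\bigvee_n f(x\wedge\underline n)=\iota(c)(x).$$
So $\iota$ is surjective. It is injective because $\iota(c)(\chi_F)=c(F)$ for every monotone $c$. Thus $\mathbb I[\mathbb N]$ is spatial, and it is stably spatial because $\mathbb I$ is a dominance. ∎

## 4. Proof of Theorem B

Assume countable choice and take $\mathbb I=\Sigma$. Presented algebras then exist as ordinary quotients of free algebras.

### 4.1. SQCC implies the three principles

A spatial algebra with empty spectrum is trivial. If $\neg\neg p$, then $\Sigma/(p=0)={\uparrow}p$ has empty spectrum, so $p=1$. This proves (MP).

For a tree $T$, let $A_T$ have generators $b_u$ for $u\in\mathbb N^*$, and relations
$$b_{\langle\rangle}=1,\qquad b_u=\bigvee_kb_{uk},\qquad b_{uk}\wedge b_{ul}=0\ \ (k\ne l),\qquad b_u=0\ \ (u\notin T).$$
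A point of its spectrum makes $b_u$ true for exactly one $u$ of each length, and these $u$ form a path. Thus $\operatorname{Spec}A_T=[T]$, and $\iota(b_u)(\alpha)$ says that $u$ is a prefix of $\alpha$.

The maps of the form $\alpha\mapsto\exists n\,c(\alpha|n)$ form a subalgebra of $\Sigma^{[T]}$. For joins, use countable choice. For meets, first replace $c(u)$ by the join of the values of $c$ on the prefixes of $u$. This subalgebra contains every $\iota(b_u)$, hence the whole image of $\iota$. Surjectivity of $\iota$ gives (Cont).

For (BI) we use the formal Baire space construction of [FG]. Let $\mathcal U$ be the frame of subsets of $\mathbb N^*$ closed under extension, and write ${\uparrow}u$ for the set of extensions of $u$. Let $H\subseteq\mathcal U$ consist of the progressive members containing $\mathbb N^*\setminus T$.

The set $H$ is closed under intersections. For $V\in\mathcal U$ and $W\in H$, we claim that it also contains
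$$V\Rightarrow W=\{u\mid{\uparrow}u\cap V\subseteq W\}.$$
This set contains $W$, so only progressiveness needs checking. Suppose all $uk$ belong to it. Then all proper extensions of $u$ in $V$ lie in $W$. If $u\in V$, then all $uk\in V$, so all $uk\in W$, and hence $u\in W$. This proves the claim.

Therefore $H$ is a frame, and the reflection $j\colon\mathcal U\to H$ is a frame homomorphism. Regard $H$ as a $\Sigma$-algebra through $\Sigma\subseteq\Omega\to H$. The elements $j({\uparrow}u)$ satisfy the relations of $A_T$, giving a homomorphism $A_T\to H$.

Under the premise of (BI), $[T]$ is empty. So $A_T$ is trivial, and hence $H=\{\mathbb N^*\}$. If $Q$ is progressive and contains $\mathbb N^*\setminus T$, then $\{u\mid{\uparrow}u\subseteq Q\}$ belongs to $H$. Thus $\langle\rangle\in Q$.

### 4.2. The three principles imply SQCC

Let $A$ be countably presented. By Lemma 1 and countable choice, each side of each relation can be written as a join of monomials $g_F$ indexed by a decidable subset of $\mathbb N$. Split each equation into two inequalities, and split the joins on the left. After padding with trivial relations, the presentation has the form
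$$g_{F_m}\le\bigvee_{k\in D_m}g_{G_{m,k}}\qquad(m\in\mathbb N),\tag{$R_m$}$$
with $F_m$ and $G_{m,k}$ finite and $D_m$ decidable. Thus $X=\operatorname{Spec}A$ consists of the subsets $x\in\Sigma^{\mathbb N}$ such that, for all $m$,
$$F_m\subseteq x\ \to\ \exists k\in D_m\;G_{m,k}\subseteq x.$$

We present $X$ as an open image of the paths of a tree. This is a constructive form of a standard representation of quasi-Polish spaces [dB1].

Fix $r\colon\mathbb N\to\mathbb N$ taking every value infinitely often. A *move* is a pair $(E,k)$ of a finite set and a number. Identify moves with natural numbers. For a sequence $u$ of moves, let $E(u)$ be the union of its finite sets. With $m=r(|u|)$, call $(E,k)$ *legal at $u$* if
$$F_m\subseteq E(u)\ \to\ \big(k\in D_m\text{ and }G_{m,k}\subseteq E(u)\cup E\big).$$
Legality is decidable, so the sequences of legal moves form a tree $T$ containing $\langle\rangle$.

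For $\alpha\in[T]$, put $\pi(\alpha)=\bigcup_nE(\alpha|n)$. Each rule is visited infinitely often, so $\pi(\alpha)\in X$.

**Lemma 3.** If $x\in X$, $u\in T$ and $E(u)\subseteq x$, then some $\alpha\in[T]$ extends $u$ and satisfies $\pi(\alpha)=x$.

*Proof.* By countable choice, write $x$ as an increasing union of finite sets $x^l$. Suppose $v\in T$ and $E(v)\subseteq x$. Since $x$ satisfies rule $r(|v|)$, some move $(x^l,k)$ with $l\ge|v|$ is legal at $v$. Starting from $u$, always play the first such move in a fixed enumeration of the pairs $(l,k)$. The resulting path has union $x$. ∎

*Surjectivity of $\iota_A$.* Given $U\colon X\to\Sigma$, apply (Cont) to $U\pi$ to obtain $c$. Put
$$a=\bigvee_{u\in T}c(u)\wedge g_{E(u)}\in A.$$
Then $\iota_A(a)(x)$ says that some $u\in T$ satisfies $c(u)$ and $E(u)\subseteq x$.

If there is such a $u$, Lemma 3 gives a path through $u$ over $x$, so $U(x)$ holds. Conversely, if $U(x)$ holds, take a path $\alpha$ over $x$ by Lemma 3. Some prefix $u$ of $\alpha$ satisfies $c(u)$, and $E(u)\subseteq x$. Hence $\iota_A(a)=U$.

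*If $X$ is empty, then $A$ is trivial.* In this case $[T]$ is empty, so by (MP) every sequence leaves $T$. Let
$$Q=\{u\mid u\in T\to g_{E(u)}=0\text{ in }A\}.$$
This contains $\mathbb N^*\setminus T$. To see that it is progressive, let $u\in T$ have all its successors in $Q$, and put $m=r(|u|)$.

If $F_m\not\subseteq E(u)$, the move $(\emptyset,0)$ is legal, so $g_{E(u)}=0$. Otherwise, $(G_{m,k},k)$ is legal for every $k\in D_m$, and $(R_m)$ gives
$$g_{E(u)}\le\bigvee_{k\in D_m}g_{E(u)\cup G_{m,k}}=0.$$
By (BI), $1=g_\emptyset=0$ in $A$.

*Injectivity of $\iota_A$.* Suppose $\iota_A(a)\le\iota_A(b)$. The countably presented algebra $A/(a=1,b=0)$ has empty spectrum, so it is trivial by the previous step. The homomorphism
$$A\to[a\wedge b,\,a],\qquad z\mapsto(z\vee b)\wedge a,$$
sends $a$ to the top and $b$ to the bottom. It therefore factors through that trivial algebra, which gives $a\wedge b=a$. Thus $\iota_A$ reflects order and is injective.

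### 4.3. The two models

**Function realizability.** We use the following standard facts about $\mathrm{RT}(K_2)$ [vO]. Countable choice and (MP) hold. The object $\mathbb N^{\mathbb N}$ is the assembly in which each sequence realizes itself. The $\neg\neg$-stable subobjects of an assembly are its subsets, with inherited realizers.

By (MP), $\Sigma$ is a quotient of $2^{\mathbb N}$ by a $\neg\neg$-stable relation. It is therefore the assembly in which the zero sequence realizes $\bot$ and every other binary sequence realizes $\top$.

For (Cont), let $\gamma$ realize $U\colon[T]\to\Sigma$. For $\alpha\in[T]$, each value $(\gamma\cdot\alpha)(k)$ is computed from $\gamma$ and a finite prefix of $\alpha$. Let $c(u)$ say that, for some $k$, this computation returns $1$ using only the prefix $u$. A realizer of $c$ is computable from $\gamma$. The required equivalence is true for every path and is $\neg\neg$-stable, so it is realized.

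For (BI) we use Kleene's argument [KV]. If the premise is realized, then $T$ has no infinite path and is externally well-founded. Let $b$ realize $\mathbb N^*\setminus T\subseteq Q$, and let $d$ realize progressiveness. The recursion theorem gives $e$, uniformly in $T,b,d$, with
$$e\cdot u\simeq\begin{cases}b\cdot u&u\notin T,\\ d\cdot u\cdot(\lambda k.\,e\cdot(uk))&u\in T.\end{cases}$$
By external well-founded induction, $e\cdot u$ is defined and realizes $u\in Q$ for every $u$.

**Light condensed sets.** These are Clausen and Scholze's sheaves on metrizable profinite spaces, with finite jointly surjective families as covers; see [CCGM]. Countable choice holds because the fibre product of countably many surjections onto a space $Y$ of the site is again in the site and surjects onto $Y$.

Every open subset of $Y$ is a countable union of clopens. By compactness, $\Sigma(Y)$ is therefore the set of opens of $Y$. Evaluating at points gives (MP).

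A tree at stage $Y$ is a family of clopens $T_u\subseteq Y$. Its paths are represented by the closed subspace
$$Z=\{(y,\alpha)\mid\forall n\;y\in T_{\alpha|n}\}\subseteq Y\times\mathbb N^{\mathbb N}.$$

A map $U\colon[T]\to\Sigma$ is determined by the set of points of $Z$ where it is true. This set has open preimage along every convergent sequence $\mathbb N\cup\{\infty\}\to Z$. As $Z$ is metrizable, the set equals $Z\cap W$ for some open $W\subseteq Y\times\mathbb N^{\mathbb N}$. Let $c(u)$ be the largest open $V\subseteq Y$ with $V\times\{\alpha\mid\alpha\text{ extends }u\}\subseteq W$. This proves (Cont).

For (BI), suppose $Y$ forces the premises, so that $Z=\emptyset$, but does not force $\langle\rangle\in Q$. If a clopen $V$ does not force $u\in Q$, neither does $V\cap T_u$, because $V\setminus T_u$ does. Hence $V\cap T_u$ fails to force $uk\in Q$ for some $k$.

Iterating gives a sequence $\alpha$ and decreasing clopens $V_n\subseteq T_{\alpha|n}$. They are nonempty because $\emptyset$ forces everything. Compactness gives a point of $Z$, a contradiction. This completes the proof of Theorem B. ∎

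**Corollary 4.** The conditions of Theorem A are strictly weaker than SQCC.

*Proof.* In the effective topos, $\Sigma$ satisfies condition (a) [Hy, vOS], and countable choice holds. But (BI) fails there, by Kleene's infinite decidable binary tree with no recursive path. Apply Theorem B. ∎

## 5. Proof of Theorem C

Assume SQCC, so that Theorem A applies. Let $K$ be the set of pairs $(a,b)\in\mathbb I^{\mathbb N}\times\mathbb I^{\mathbb N}$ satisfying
$$a_n\wedge b_n=0,\qquad a_n\vee b_n=1,\qquad a_m\wedge a_n=0\quad(m\neq n).$$
It is the spectrum of the algebra with these generators and relations.

**Lemma 5.** It is false that $a$ is eventually zero for every $(a,b)\in K$.

*Proof.* Let $z_m\in K$ be the point with $a=\chi_{\{m\}}$, and let $z_\infty$ be the point with $a=0$. Call $F\colon K\to\mathbb I$ *tame* if
$$t(F(z_\infty))\to\neg\neg\exists N\,\forall m\ge N\;t(F(z_m)).$$
Constants and coordinate functions are tame. Tame maps are closed under finite meets, and under countable joins by (1). By SQCC the coordinates generate $\mathbb I^K$, so every map is tame.

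Suppose every $a$ is eventually zero. Define $F(a,b)=\bigwedge_{m<n}b_m$, for any $n$ such that $a_m=0$ for all $m\ge n$. This does not depend on $n$, since $a_m=0$ forces $b_m=1$. Now $F(z_\infty)=1$, while $F(z_m)=0$ for all $m$. So $F$ is not tame, a contradiction. ∎

**Part (1).** For $(a,b)\in K$, define $\tau(a)\in\bar\omega$ by
$$\tau(a)_n=\bigvee_{m\ge n}a_m.$$
We have $a_n\wedge\tau(a)_{n+1}=0$. If $\tau(a)=\infty$, then all $a_n=0$ and so $\tau(a)_0=0$, which is absurd. Thus $\tau(a)\ne\infty$.

Moreover, $\tau(a)\in\omega_{\rm fin}$ iff $a$ is eventually zero. Lemma 5 now gives (1).

**Part (2).** The set $W=\{x\mid x\neq\infty\}$ satisfies $\Phi(W)\subseteq W$, so $\omega\subseteq W$.

Conversely, let $x\ne\infty$. The algebra $\mathbb I/(x_n=1)_n$ has empty spectrum, so it is trivial. Let $\varphi$ be the proposition $x\in\omega$. Following the shape of Jibladze's formula [Ji], consider the nucleus
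$$j(p)=((p\to\varphi)\to\varphi)$$
on $\Omega$. Its frame of fixed points $\Omega_j$ has bottom element $\varphi$. By σ-locality, $j\circ t\colon\mathbb I\to\Omega_j$ is a σ-frame homomorphism.

By equation (2), $t(x_n)\to\varphi$ implies $t(x_n)\to S^{n+1}x\in\omega$, which implies $\varphi$. So $j\circ t$ sends every $x_n$ to $\top$, and it factors through the trivial algebra. Hence $\varphi=\top$.

Thus $\omega=W$. By part (1), $\omega\neq\omega_{\rm fin}$.

**Part (3).** We need a consequence of well-completeness. Related consequences appear in [vOS, Si].

**Lemma 6.** If $\mathbb N$ is well-complete, $a\in\{0,1\}^{\mathbb N}$, and $\bigvee_na_n=1$ in $\mathbb I$, then $a_n=1$ for some $n$.

*Proof.* For any binary sequence $a$, define $d_a\colon\bar\omega\to\mathbb I$ by $d_a(y)=\bigvee_n(a_n\wedge y_n)$. We claim that, for $y\in\omega$ and all binary $a$,
$$t(d_a(y))\to\exists n\;a_n=1.$$
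Use $\omega$-induction on $y$. The premise implies $t(y_0)$. If $a_0=1$, we are done. Otherwise $d_a(y)=d_{Sa}(Sy)$, and the induction hypothesis applies.

For the given $a$, we may therefore define $h\colon\omega\to L\mathbb N$ with support $d_a(y)$ and with value, when defined, the least $n$ such that $a_n=1$. Let $\bar h$ be its unique extension to $\bar\omega$. Chain completeness of $\mathbb I$ shows that $\bar h$ has support $d_a$. Since $d_a(\infty)=1$, the element $\bar h(\infty)$ has a value $m\in\mathbb N$.

If there is a least $n$ with $a_n=1$, then $y\mapsto(d_a(y),n)$ also extends $h$, so $m=n$. Hence $a_m=0$ would imply that all $a_n=0$, contradicting $\bigvee_n a_n=1$. So $a_m=1$. ∎

Suppose all three conditions of (3) hold, and let $(a,b)\in K$. Locality makes each $a_n$ equal to $0$ or $1$.

If $t(\tau(a)_0)$, Lemma 6 gives $m$ with $a_m=1$. Then $\tau(a)_{m+1}=0$, so $S\tau(a)\in\omega$. This shows $\tau(a)\in\Phi(\omega)=\omega$.

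Inductivity now gives $\tau(a)\in\omega_{\rm fin}$, so $a$ is eventually zero. This contradicts Lemma 5. ∎

## 6. Proof of Theorem D

The functor $X\mapsto\mathcal O(X)$ is a duality between quasi-Polish spaces and countably presented σ-frames [He, dB2; SY, §10]. So our site is the one used in [SY], and $\mathbb I(X)=\mathcal O(X)$.

Quasi-Polish spaces are the $\mathbf\Pi^0_2$ subspaces of the countable power of Sierpiński space [dB1]. They are second countable. They are closed under open subspaces, countable sums, and the operation $X\mapsto X_\bot$ that adjoins a point whose only neighbourhood is the whole space.

**SQCC holds.** This is asserted in [SY], following [Bl]. We include the argument because our counterexamples depend on it.

For any sheaf $M$ we have $M^{\mathbb N}(Y)=M(Y)^{\mathbb N}$. So an internal $\mathbb I$-algebra over $X$ is a sheaf $M$ on spaces $Y\to X$ with natural $\mathcal O(Y)$-algebra structures.

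For $Z\to X$ in the site, the exponential $\mathbb I^Z$ over $X$ is
$$\mathcal O_Z(Y)=\mathcal O(Y\times_XZ)=\mathcal O(Y)\otimes_{\mathcal O(X)}\mathcal O(Z).$$
By the pushout property, algebra maps $\mathcal O_Z\to M$ correspond to $\mathcal O(X)$-algebra maps $\mathcal O(Z)\to M(X)$. The same holds after every base change. Hence a countable presentation of $\mathcal O(Z)$ over $\mathcal O(X)$ is also an internal presentation of $\mathcal O_Z$.

Taking no relations gives $\mathbb I[\mathbb N](X)=\mathcal O(X)[\mathbb N]$. So every internal countable presentation at stage $X$ arises in this way. Taking $M=\mathbb I$ shows that $\operatorname{Spec}\mathcal O_Z$ is represented by $Z$. The evaluation map is then the identification $\mathcal O_Z=\mathbb I^Z$.

Finally, $0\neq1$ holds because the empty family covers $\emptyset$.

**Part (1).** Every covering sieve contains a finite covering family. So a decreasing sequence $x$ of opens of $X$ belongs to $\omega_{\rm fin}(X)$ iff some $x_n$ is empty.

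If $x\in\Phi(\omega_{\rm fin})(X)$, restrict to the open subspace $x_0$. This gives $x_{n+1}=x_{n+1}\cap x_0=\emptyset$ for some $n$. Thus $\Phi(\omega_{\rm fin})\subseteq\omega_{\rm fin}$, and so $\omega=\omega_{\rm fin}$.

**Part (2).** If $J$ contains all open covers, then $\mathbb I$ is σ-local, and Theorem C(2) applies.

Now let $J$ be the open cover topology. Let $W_\alpha\subseteq\bar\omega$ be the $\alpha$-th stage of the initial chain, with unions of subsheaves at limits. Then:

- $x\in W_0(X)$ iff $X=\emptyset$;
- $x\in W_{\alpha+1}(X)$ iff $Sx\in W_\alpha(x_0)$;
- for a limit $\lambda$, $x\in W_\lambda(X)$ iff $x$ lies locally on $X$ in stages below $\lambda$.

Second countability gives $W_{\omega_1}(X)=\bigcup_{\alpha<\omega_1}W_\alpha(X)$. The successor clause then gives $W_{\omega_1+1}=W_{\omega_1}$.

Define the *rank* of $(X,x)$ to be the least $\alpha$ with $x\in W_\alpha(X)$. The empty space has rank $0$. The rank of a countable sum is the supremum of the ranks of its summands.

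If $(X,x)$ has rank $\alpha$, consider the sequence $(X,x_0,x_1,\dots)$ on $X_\bot$. It belongs to $W_{\beta+1}$ iff $\beta\ge\alpha$. It is not in $W_0$. It cannot first appear at a limit stage, because every open cover of $X_\bot$ contains $X_\bot$. So it has rank $\alpha+1$.

By transfinite induction, every countable ordinal is a rank. Hence the chain does not stabilise before $\omega_1$.

**Part (3).** We use a criterion for well-completeness.

**Lemma 7.** Suppose $\mathbb I$ satisfies the conditions of Theorem A. Suppose also that, whenever $p\in\Delta$ and $\bigvee_np_n=1$, every partial natural number with domain $P=\exists n\,t(p_n)$ extends to a natural number. Then $\mathbb N$ is well-complete.

*Proof.* Every map $f\colon\mathbb I\to\mathbb N$ is constant, by Phoa's principle applied to the characteristic function of $\{j\mid f(j)=f(0)\}$.

The support of a map $\omega\to L\mathbb N$ extends uniquely to some $e_p\colon\bar\omega\to\mathbb I$. Put $U=\{y\mid t(e_p(y))\}$. We must show that every $h\colon U\cap\omega\to\mathbb N$ extends uniquely to $U$.

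The set $U$ is upward closed, and $\underline n\in U$ iff $t(p_n)$. If $y,\underline n\in U$, the paths
$$j\mapsto y\vee(j\wedge\underline n),\qquad j\mapsto\underline n\vee(j\wedge y)$$
join them to $y\vee\underline n$ within $U$. If $y\in\omega$, both paths lie in $\omega$, by the facts following equation (2).

So $h(y)=h(\underline n)$ for $y\in U\cap\omega$, and any extension of $h$ takes the value $h(\underline n)$ throughout $U$. In particular, the values $h(\underline n)$ define a partial natural number $v$ with domain $P$.

Let $y\in U$. Then $\bigvee_np_n=1$, so $v$ extends to some $m\in\mathbb N$. By (1) we have $\neg\neg P$. Since equality in $\mathbb N$ is decidable, it follows that $m$ is unique, that $m=h(y)$ if $y\in\omega$, and that any extension of $h$ has value $m$ at $y$. Thus $y\mapsto m$ is the unique extension. ∎

Three topologies now give the three pairs of conditions.

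| Covers generating $J$ | $\mathbb I$ local | $\omega$ inductive | $\mathbb N$ well-complete |
|---|---|---|---|
| The empty cover of $\emptyset$ | no | yes | yes |
| Finite open covers | yes | yes | no |
| All open covers | yes | no | yes |

Locality in the last two rows is immediate. Inductivity in the first two rows is part (1). In the last row, the hypothesis of Lemma 7 holds because σ-locality makes $P$ true.

In the first row, $\mathbb N(V)=\mathbb N$ for every nonempty $V$, with identity restriction maps. At a nonempty stage $X$, the proposition $P$ is the union of the subsheaves represented by increasing opens $p_n$ that cover $X$. Some $p_n$ is nonempty, so a map $P\to\mathbb N$ is given by a single natural number and extends to $X$. Lemma 7 applies again.

The three negative entries follow from Theorem C(3). ∎

## References

- **[BL]** A. Bauer and D. Lešnik, *Metric spaces in synthetic topology*, Ann. Pure Appl. Logic 163 (2012).
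- **[Bl]** I. Blechschmidt, *A general Nullstellensatz for generalized spaces*, unpublished note, 2020.
- **[CCGM]** F. Cherubini, T. Coquand, F. Geerligs and H. Moeneclaey, *A foundation for synthetic Stone duality*, arXiv:2412.03203.
- **[dB1]** M. de Brecht, *Quasi-Polish spaces*, Ann. Pure Appl. Logic 164 (2013), 356–381.
- **[dB2]** M. de Brecht, *On the completeness of the countable fragment of geometric logic*, arXiv:2607.22125.
- **[FG]** M. Fourman and R. Grayson, *Formal spaces*, in The L. E. J. Brouwer Centenary Symposium, North-Holland, 1982.
- **[He]** R. Heckmann, *Spatiality of countably presentable locales (proved with the Baire category theorem)*, Math. Structures Comput. Sci. 25 (2015).
- **[Hy]** J. M. E. Hyland, *First steps in synthetic domain theory*, in Category Theory (Como, 1990), Springer, 131–156.
- **[Ji]** M. Jibladze, *A presentation of the initial lift-algebra*, J. Pure Appl. Algebra 116 (1997), 185–198.
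- **[KS]** T. Kawai and G. Sambin, *The principle of pointfree continuity*, arXiv:1802.04512.
- **[KV]** S. C. Kleene and R. E. Vesley, *The Foundations of Intuitionistic Mathematics*, North-Holland, 1965.
- **[PS]** L. Pugh and J. Sterling, *When is the partial map classifier a Sierpiński cone?*, arXiv:2504.06789.
- **[RS]** B. Reus and T. Streicher, *General synthetic domain theory – a logical approach*, Math. Structures Comput. Sci. 9 (1999), 177–223.
- **[Si]** A. Simpson, *Computational adequacy for recursive types in models of intuitionistic set theory*, Ann. Pure Appl. Logic 130 (2004), 207–275.
- **[SY]** J. Sterling and L. Ye, *Domains and classifying topoi*, arXiv:2505.13096.
- **[Ta]** P. Taylor, *Foundations for computable topology*, in Foundational Theories of Classical and Constructive Mathematics, Springer, 2011, 265–310.
- **[vO]** J. van Oosten, *Realizability: An Introduction to its Categorical Side*, Elsevier, 2008.
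- **[vOS]** J. van Oosten and A. Simpson, *Axioms and (counter)examples in synthetic domain theory*, Ann. Pure Appl. Logic 104 (2000), 233–278.
- **[Xu]** R. Xue, *Topology in synthetic domain theory and its formalisation in Agda*, arXiv:2607.17292.
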